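\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\MaxCut}{\textnormal{\textsc{Max-Cut}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the inapproximability of counting hypergraph colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galanis, Guo, and Wang proved that, for even $q\ge4$ and even $K\ge4$, the number of proper $q$-colourings of a $K$-uniform hypergraph of maximum degree $\Delta\ge5q^{K/2}$ is $\NP$-hard to approximate within an exponential factor. Their proof determines the dominant phases of an auxiliary spin system, and then applies a general hardness theorem that rests on the second moment method.

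We give a short proof that needs neither step, and that works for every $q\ge2$. An elementary first moment argument gives a gadget in which the symmetry among the colours is broken. The theorems of Ramsey and de~Finetti then supply ports that are nearly independent given the phase. The reduction from \MaxCut{} does not need to know what the phases are: it encodes each side of the cut by the orientation of a rigid configuration of phases.
\end{abstract}

\maketitle

\section{Introduction}

The Lov\'asz local lemma \cite{EL75} guarantees that a constraint satisfaction problem has a solution if each variable occurs in few constraints, and the algorithm of Moser and Tardos \cite{MT10} finds one. Approximately counting the solutions can become intractable at much smaller degrees. For $K$-CNF formulas, Bez\'akov\'a, Galanis, Goldberg, Guo, and \v{S}tefankovi\v{c} \cite{BGGGS19} showed that this happens at about the square root of the local lemma bound.

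This paper concerns the same phenomenon for hypergraph colourings. A $q$-colouring of the vertices of a hypergraph is \emph{proper} if every hyperedge receives at least two colours. For $K$-uniform hypergraphs of maximum degree $\Delta$, the local lemma applies up to $\Delta$ of order $q^{K-1}/K$. The recent algorithm of Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26} approximates the number of proper colourings up to $\Delta$ of order $q^{(K-1)/2}/K$. In the other direction, Galanis, Guo, and Wang \cite[Theorem 1.1]{GGW21} proved the following theorem for even $q\ge4$. We give a much shorter proof.

\begin{theorem}\label{thm:main}
Let $q\ge2$ be an integer and let $K\ge4$ be even. There is a constant $c=c(q,K)>0$ such that, for every $\Delta\ge5q^{K/2}$, it is $\NP$-hard to approximate within a factor of $2^{cn}$ the number of proper $q$-colourings of an $n$-vertex $K$-uniform hypergraph of maximum degree at most $\Delta$.
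\end{theorem}

We make three comments on the statement and its proof.
\begin{itemize}
\item The theorem includes odd $q$, which was left open in \cite{GGW21}. The parity of $q$ plays no part in our argument.
\item The outside results that we rely on are the hardness of approximating \MaxCut{} on cubic graphs, Ramsey's theorem, and de~Finetti's theorem in the form due to Ryll-Nardzewski. We use no result about spin systems.
\item For fixed $q$ and $K$, the reduction is deterministic and uses one fixed finite gadget. The gadget comes from a compactness argument, so we obtain no explicit value of $c$.
\end{itemize}

The proof in \cite{GGW21}, which is the only one that we know of, uses random regular bipartite graphs as gadgets, in the tradition of \cite{DFJ02,Sly10,SS14}. Following \cite{BGGGS19}, it turns a graph into a hypergraph by expanding each vertex into a block of $K/2$ vertices. This gives a spin system with $q+1$ spins, to which it applies a general theorem of Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{GSV15}. That theorem is proved by a second moment analysis, and its hypotheses require detailed knowledge of the dominant phases, namely the maximisers of the first moment. Most of \cite{GGW21} is spent on finding them.

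Very recently, Galanis, Guo, He, \v{S}tefankovi\v{c}, and Vigoda \cite{GGHSV26} proved hardness for colourings and the antiferromagnetic Potts model on bipartite graphs, for all $q\ge3$. Two devices that we use appear in their work: selecting a gadget by comparing two first moments, and joining gadgets by long paths whose parity sets the sign of the interaction. They design a gadget with exactly $q$ explicit phases, and connect its ports at random. Their Potts theorem, applied by padding each edge with $K-2$ new vertices, gives hardness for hypergraph colourings when $\Delta>q^{K-1}$.

We keep the random hypergraph of \cite{GGW21}, but never determine its phases. The proof has three steps. First, we show only that the colours do not typically occur in equal proportions. The delicate case in \cite{GGW21} is a local maximiser in which all colours prefer the same side of the bipartite graph. We exclude it by moving one colour to the other side, which increases the number of colourings and leaves their probability of being proper exactly unchanged. Second, we use Ramsey's theorem to select ports whose colours are nearly exchangeable, and hence nearly a mixture of i.i.d.\ sequences. Third, we encode \MaxCut{} using an arbitrary nontrivial colour-symmetric mixture.

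A factor of order $K\sqrt q$ still separates Theorem~\ref{thm:main} from the algorithm of \cite{LWYZZ26}, and it would be interesting to remove it.

\section{Inapproximability from a phase gadget}\label{sec:reduction}

In this section we state three lemmas and deduce Theorem~\ref{thm:main}. The first lemma is proved in Section~\ref{sec:phases}, and the other two in Section~\ref{sec:remaining}. Throughout, $q\ge2$ and $K=2k\ge4$ are fixed, and
\[
Q:=q^k,\qquad d:=5Q-1.
\]
All hypergraphs are $K$-uniform, and $Z(H)$ denotes the number of proper $q$-colourings of $H$. We write $\Opt(G)$ for the size of a maximum cut of a graph $G$. Our starting point is the following.

\begin{proposition}[\cite{AK00,BK99}]\label{prop:maxcut}
There is a constant $\eps_0>0$ such that it is $\NP$-hard to approximate $\Opt(G)$ within additive error $\eps_0n$ on $n$-vertex cubic graphs $G$.
\end{proposition}

Let $W:=\{x\in\mathbb R^q:\sum_ix_i=0\}$, with the standard inner product. The symmetric group $S_q$ acts on $W$ by permutation matrices. A \emph{phase} is a vector $x\in W$ such that $p_x:=\frac1q\ones+x$ is a probability distribution on $[q]=\{1,\dots,q\}$. Phases have norm at most $1$. For a probability measure $\mu$ on phases and $\omega\in[q]^T$, let
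\[
\mu_T(\omega):=\int\prod_{j=1}^Tp_x(\omega_j)\,\mathrm d\mu(x).
\]
Thus $\mu_T$ is obtained by drawing a phase $x$ from $\mu$, and then $T$ independent colours from $p_x$.

\begin{lemma}\label{lem:gadget}
There is an $S_q$-invariant probability measure $\mu$ on phases, other than the point mass at $0$, with the following property. For every $T\ge1$, there is a $q$-colourable hypergraph $\Gamma$ of maximum degree at most $d$, with distinct vertices $v_1,\dots,v_T$ (the \emph{ports}), such that a uniformly random proper colouring $\sigma$ of $\Gamma$ satisfies
\[
\tfrac12\mu_T(\omega)\le\Pr\big[(\sigma(v_1),\dots,\sigma(v_T))=\omega\big]\le2\mu_T(\omega)\qquad\text{for all }\omega\in[q]^T.
\]
\end{lemma}

It will be important that $\mu$ does not depend on $T$.

We join ports by paths. A \emph{path of length $\ell$} has distinct vertices $w_0,\dots,w_\ell$ and $\ell$ hyperedges, the $j$-th of which consists of $w_{j-1}$, $w_j$ and $K-2$ further vertices of its own. Its \emph{ends} are $w_0$ and $w_\ell$. For $\ell\ge1$ and $t\in[-1,1]$, put
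\[
\Lambda:=q^{K-1}-1,\qquad\theta_\ell:=q(-1/\Lambda)^\ell,\qquad g_\ell(t):=\ln(1+\theta_\ell t).
\]
Note that $|\theta_\ell|<1$. The next lemma says that paths can simulate any concave quadratic function of the inner product of two phases.

\begin{lemma}\label{lem:paths}
The following statements hold.
\begin{itemize}
\item[(a)] Colour the ends of a path of length $\ell$ independently according to $p_x$ and $p_y$. The expected number of extensions to a proper colouring of the path is $(\Lambda^\ell/q)\exp\big(g_\ell(\ip xy)\big)$.
\item[(b)] For $\alpha\in\mathbb R$ and $\beta\ge0$, the function $\alpha t-\beta t^2$ is a uniform limit on $[-1,1]$ of finite sums $\sum_\ell\lambda_\ell g_\ell(t)$ with rational coefficients $\lambda_\ell\ge0$.
\end{itemize}
\end{lemma}

We now express \MaxCut{} by such functions. Let $P$ be the support of $\mu$, which is compact and $S_q$-invariant. Fix a nonzero $z\in P$, let $\kappa:=q!\,\|z\|^2/(q-1)$, and let $\tau\in S_q$ be the transposition $(1\,2)$. For tuples $X=(x_\pi)_{\pi\in S_q}$ and $Y=(y_\pi)_{\pi\in S_q}$ in $P^{S_q}$, define
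\[
D(X):=\sum_{\pi,\pi'\in S_q}\big(\ip{x_\pi}{x_{\pi'}}-\ip{\pi z}{\pi'z}\big)^2,\qquad
R(X,Y):=\frac1{2\kappa}\sum_{\pi\in S_q}\ip{x_\pi}{y_{\tau\pi}}-\frac{q-3}2.
\]
The penalty $D$ vanishes when $X$ is a congruent copy of the orbit of $z$. Such a copy has one of two orientations, and the reward $R$, which is symmetric in its arguments, favours opposite orientations.

\begin{lemma}\label{lem:cut}
For every $\eps>0$ there is $L>0$ such that the following holds for every $n$-vertex cubic graph $G=(V,E)$. The function
\[
\Phi\big((X_v)_{v\in V}\big):=\sum_{\{u,v\}\in E}R(X_u,X_v)-L\sum_{v\in V}D(X_v)
\]
is at most $\Opt(G)+\eps n$ everywhere on $P^{V\times S_q}$. Moreover, it equals $\Opt(G)$ at a point all of whose coordinates lie in $\{\pi z:\pi\in S_q\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps:=\eps_0/5$, and take $L$ from Lemma~\ref{lem:cut}. Let $G=(V,E)$ be a cubic graph with $n$ vertices, and put $\mathcal I:=V\times S_q$ and $m:=|\mathcal I|=q!\,n$. All constants below depend only on $q$ and $K$.

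Expanding the squares in $D$, we can write $\Phi$ as $C_0n$ plus a sum of terms $f(\ip{x_i}{x_j})$, where $C_0$ is a constant and the indices $i,j\in\mathcal I$ may coincide. Each $f$ has the form $\alpha t-\beta t^2$ with $\beta\ge0$, and belongs to a finite list independent of $G$. Each index occurs in a bounded number of terms. By Lemma~\ref{lem:paths}(b), we can therefore replace each $f$ by a fixed finite sum $\sum_\ell\lambda_{f,\ell}\,g_\ell$, with rational $\lambda_{f,\ell}\ge0$, so that the sum $\Psi$ of the new terms satisfies
\[
|C_0n+\Psi-\Phi|\le\eps n\qquad\text{on }P^{\mathcal I}.
\]
For the same reason, there is a constant $\zeta>0$ such that moving every coordinate $x_i$ by at most $\zeta$ within $P$ changes $\Phi$ by at most $\eps n$. The balls of radius $\zeta$ around the points $\pi z$ all have the same $\mu$-measure $\eta$, and $\eta>0$ because $z\in P$. Hence Lemma~\ref{lem:cut} gives, for every $M>0$,
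\begin{equation}\label{eq:laplace}
\eta^m\,\emm^{M(\Opt(G)-C_0n-2\eps n)}\le\int\emm^{M\Psi}\,\mathrm d\mu^{\otimes\mathcal I}\le\emm^{M(\Opt(G)-C_0n+2\eps n)}.
\end{equation}
Fix an integer $M\ge q!\ln(2/\eta)/\eps$ for which all the numbers $M\lambda_{f,\ell}$ are integers.

We build a hypergraph $H$ from disjoint copies $\Gamma_i$, $i\in\mathcal I$, of the gadget in Lemma~\ref{lem:gadget}. For each term $f(\ip{x_i}{x_j})$ and each $\ell$, we add $M\lambda_{f,\ell}$ paths of length $\ell$, each from a port of $\Gamma_i$ to a port of $\Gamma_j$. All other vertices of the paths are new, and no port is used twice. A constant number $T$ of ports per copy suffices. So $\Gamma$ is a fixed hypergraph, and $H$ is constructed in polynomial time and has at most $C_1n$ vertices for a constant $C_1$. Its maximum degree is at most $d+1\le\Delta$.

Give the copies independent uniformly random proper colourings. Then $Z(H)$ is $Z(\Gamma)^m$ times the expected number of proper extensions to the paths. Replacing the law of the ports of every copy by $\mu_T$ changes this expectation by a factor between $2^{-m}$ and $2^m$. After the replacement, all ports are independent given the phases $(x_i)_{i\in\mathcal I}$. Lemma~\ref{lem:paths}(a) thus yields
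\begin{equation}\label{eq:ZH}
2^{-m}\le\frac{Z(H)}{A^n\int\emm^{M\Psi}\,\mathrm d\mu^{\otimes\mathcal I}}\le2^m,
\end{equation}
where $A^n$ is the product of $Z(\Gamma)^m$ and the factors $\Lambda^\ell/q$ of all the paths. Here $A$ is a constant, since $|E|=3n/2$. Let $C_2:=C_0-(\ln A)/M$. From \eqref{eq:laplace}, \eqref{eq:ZH} and $m\ln(2/\eta)\le\eps Mn$, we obtain
\[
\Big|\frac{\ln Z(H)}M+C_2n-\Opt(G)\Big|\le3\eps n.
\]
Set $c:=\eps M/C_1$. An approximation of $Z(H)$ within a factor of $2^{c|V(H)|}$ gives $(\ln Z(H))/M$ within $\eps n$. Together with a fixed rational number within $\eps$ of $C_2$, it gives $\Opt(G)$ within $5\eps n=\eps_0n$. The theorem follows from Proposition~\ref{prop:maxcut}.
\end{proof}

\section{Analysis of the phases}\label{sec:phases}

In this section we prove Lemma~\ref{lem:gadget}. Take $N$ \emph{left} blocks and $N$ \emph{right} blocks, which are disjoint sets of $k$ vertices each, and choose $d$ independent uniformly random perfect matchings between the left and the right blocks. Let $H_N$ be the hypergraph whose hyperedges are the unions of matched pairs of blocks, a repeated hyperedge being kept only once. Its maximum degree is at most $d$.

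Given a colouring, we \emph{label} a block by $i\in[q]$ if all its vertices have colour $i$, and by $0$ if it is not monochromatic. Two blocks \emph{clash} if they have the same nonzero label, so a colouring is proper exactly when no matched pair clashes. In particular, it is proper if every right block has label $0$, and so we always have
\begin{equation}\label{eq:lower}
Z(H_N)\ge\big(Q(Q-q)\big)^N>0.
\end{equation}
The \emph{profile} of a colouring is $(\ab,\bb)=\big((a_0,\dots,a_q),(b_0,\dots,b_q)\big)$, where $a_i$ and $b_i$ count the left and the right blocks with label $i$. We call the colouring, and its profile, \emph{$\delta$-flat} if $|a_i-a_j|\le\delta N$ and $|b_i-b_j|\le\delta N$ for all $i,j\in[q]$. The next lemma is the only estimate on $H_N$ that we need.

\begin{lemma}\label{lem:flat}
There is $\delta>0$ such that, for all sufficiently large $N$, there is an outcome of $H_N$ for which at most half of the proper colourings are $\delta$-flat.
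\end{lemma}

\subsection{Flat colourings are not dominant}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
It suffices to show that the expected number of $\delta$-flat proper colourings is at most $\frac12\Ex[Z(H_N)]$. The expected number of proper colourings with profile $(\ab,\bb)$ is
\begin{equation}\label{eq:first}
F(\ab,\bb)=\frac{N!^2\,(Q-q)^{a_0+b_0}}{\prod_{i=0}^qa_i!\,b_i!}\;\rho(\ab,\bb)^d,
\end{equation}
where $\rho(\ab,\bb)$ is the probability that one random perfect matching has no clashing pair. We use two standard facts about $\rho$. The first is the inclusion--exclusion formula from rook theory \cite{KR46}. Summing over partial matchings that consist of $j_i$ clashing pairs of label $i$, where $0\le j_i\le\min(a_i,b_i)$, we get
\begin{equation}\label{eq:rook}
\rho(\ab,\bb)=\sum_{j_1,\dots,j_q}\frac{(N-j_1-\dots-j_q)!}{N!}\prod_{i=1}^q(-1)^{j_i}\binom{a_i}{j_i}\binom{b_i}{j_i}j_i!\,.
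\end{equation}
The second is the bound
\begin{equation}\label{eq:rho}
\rho(\ab,\bb)\le(N+1)^q\exp\Big(-\sum_{i=1}^q\frac{a_ib_i}N\Big).
\end{equation}
To see it, let every left block draw a label for its partner independently from the distribution $\bb/N$. There is no clash with probability $\prod_{i=1}^q(1-b_i/N)^{a_i}$. Conditioned on their count vector being $\bb$, the drawn labels are distributed as in a random matching. The conditioning event has probability at least $(N+1)^{-q}$, since $\bb$ is the mode of this multinomial distribution and there are at most $(N+1)^q$ count vectors. This proves \eqref{eq:rho}.

We divide the $\delta$-flat profiles into two cases.

\smallskip\noindent\emph{Case 1: $|a_1-b_1|\ge3\delta N$.}
By symmetry, assume that $s:=a_1-b_1\ge3\delta N$. Flatness gives $a_i-b_i\ge\delta N$ for all $i\in[q]$. Hence $s':=\sum_{i=2}^q(a_i-b_i)\ge\delta N$, and $b_0=a_0+s+s'$. Form a new profile $(\ab',\bb')$ by exchanging $a_1$ with $b_1$ and replacing $(a_0,b_0)$ by $(a_0+s,b_0-s)$. By \eqref{eq:rook}, this does not change $\rho$. So it multiplies \eqref{eq:first} by
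\[
\frac{a_0!\,b_0!}{(a_0+s)!\,(b_0-s)!}=\prod_{j=1}^s\Big(1+\frac{s'}{a_0+j}\Big)\ge(1+\delta)^{3\delta N},
\]
where we used $a_0+s\le N$. Since $F(\ab',\bb')\le\Ex[Z(H_N)]$ and there are at most $(N+1)^{2q}$ profiles, this case contributes an exponentially small fraction of $\Ex[Z(H_N)]$, for any fixed $\delta>0$.

\smallskip\noindent\emph{Case 2: $|a_1-b_1|<3\delta N$.}
Now $|a_i-b_i|\le5\delta N$ for all $i\in[q]$. By the AM--GM inequality and $(\ln4)^2<2$,
\[
\frac{d\,a_ib_i}N\ge\frac{d(a_i+b_i)^2}{4N}-7d\delta^2N\ge(a_i+b_i)\ln4-\Big(\frac2d+7d\delta^2\Big)N.
\]
By \eqref{eq:rho}, a colouring in this case with $r$ monochromatic blocks is therefore proper with probability at most $(N+1)^{qd}\,\emm^{(2q/d+7qd\delta^2)N}\,4^{-r}$. The sum of $4^{-r}$ over all colourings is $(Q-3q/4)^{2N}$. Writing $w:=q/Q$ and dividing by \eqref{eq:lower}, we see that the fraction of $\Ex[Z(H_N)]$ contributed by this case is at most
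\begin{equation}\label{eq:case2}
(N+1)^{qd}\left(\frac{(1-3w/4)^2}{1-w}\;\emm^{2q/d+7qd\delta^2}\right)^N.
\end{equation}
Since $w\le1/2$ and $d=5Q-1\ge19Q/4$, we have
\[
\frac{(1-3w/4)^2}{1-w}=1-\frac w2+\frac{w^2}{16(1-w)}\le\emm^{-7w/16}
\qquad\text{and}\qquad
\frac{2q}d\le\frac{8w}{19}<\frac{7w}{16}.
\]
Thus \eqref{eq:case2} is exponentially small when $\delta$ is a sufficiently small positive constant.
\end{proof}

\subsection{Choosing the ports}

We use the following form of de~Finetti's theorem, stated in our notation.

\begin{proposition}[{Ryll-Nardzewski \cite{RN57}; see \cite[Theorem 1.1]{Kal05}}]\label{prop:definetti}
Let $\xi_1,\xi_2,\dots$ be $[q]$-valued random variables such that $(\xi_{j_1},\dots,\xi_{j_r})$ has the same law as $(\xi_1,\dots,\xi_r)$ whenever $j_1<\dots<j_r$. Then there is a probability measure $\mu$ on phases such that $(\xi_1,\dots,\xi_T)$ has law $\mu_T$ for every $T$.
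\end{proposition}

Extracting such a sequence by Ramsey's theorem and compactness is a classical device, used for example by Brunel and Sucheston \cite{BS74}. We have to make sure that the broken symmetry survives the extraction.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $\sigma$ be a uniformly random proper colouring of a hypergraph given by Lemma~\ref{lem:flat}. Flatness can fail for fewer than $2q^2$ choices of a side and an ordered pair of colours. So, after renaming the sides and the colours, the event $\mathcal E:=\{a_1-a_2>\delta N\}$ has probability at least $1/(4q^2)$.

Let $U$ contain one vertex from each left block. Let $\chi(1):=1$, $\chi(2):=-1$, and $\chi(i):=0$ for the other colours. Given all the labels, a block with label $0$ is uniformly distributed over its non-monochromatic colourings, so each of its vertices has a uniform colour. Hence, with $\gamma:=\delta/(8q^2)$,
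\[
\sum_{v\in U}\Ex\big[\chi(\sigma(v))\,1_{\mathcal E}\big]=\Ex\big[(a_1-a_2)\,1_{\mathcal E}\big]\ge2\gamma N.
\]
Each summand is at most $1$, so the set $U'$ of vertices whose summand is at least $\gamma$ has size at least $\gamma N$. Any distinct $v_1,\dots,v_r\in U'$ and any $\omega\in[q]^r$ satisfy
\begin{equation}\label{eq:ports}
\Ex\bigg|\frac1r\sum_{j=1}^r\chi(\sigma(v_j))\bigg|\ge\gamma
\qquad\text{and}\qquad
\Pr\big[(\sigma(v_1),\dots,\sigma(v_r))=\omega\big]\ge Q^{-r}.
\end{equation}
The first inequality follows from the definition of $U'$. For the second, condition on the colours of all vertices outside one block. The block is then uniformly distributed over at most $Q$ colourings, which include all the non-monochromatic ones. As $k\ge2$, its vertex in $U$ takes each colour with conditional probability at least $1/Q$.

Fix an integer $h\ge1$, and partition the probability distributions on $[q]^h$ into finitely many classes of diameter at most $1/h$ in total variation. Order $U'$, and assign to each $h$-element subset the class of the joint law of its colours, listed in increasing order. If $N$ is large enough, Ramsey's theorem gives $v_1<\dots<v_{2h}$ in $U'$ all of whose $h$-element subsets have the same class. Denote the hypergraph, with these marked vertices, by $\Gamma^{(h)}$. Every increasing $r$-tuple from $v_1,\dots,v_h$ is an initial segment of one of these subsets. So the laws of the colours of any two such $r$-tuples are within distance $1/h$.

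By a diagonal argument, there is a subsequence of values of $h$ along which the law of $(\sigma(v_1),\dots,\sigma(v_r))$ in $\Gamma^{(h)}$ converges for every $r$. The limits are consistent, so they define a random sequence $\xi_1,\xi_2,\dots$. By the previous paragraph, Proposition~\ref{prop:definetti} applies to this sequence and gives a measure $\mu$. The law of the sequence is invariant under permuting the colours, so we may replace $\mu$ by its average over $S_q$.

Both inequalities in \eqref{eq:ports} pass to the limit. If $\mu$ were the point mass at $0$, the $\xi_j$ would be independent and uniform, and the first inequality would contradict the law of large numbers. The second shows that $\mu_T(\omega)>0$ for all $\omega\in[q]^T$. Consequently, for each $T$, we can take $\Gamma=\Gamma^{(h)}$ for any sufficiently large $h$ in the subsequence.
\end{proof}

\section{Remaining proofs}\label{sec:remaining}

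\subsection{Proof of Lemma~\ref{lem:paths}}

\begin{proof}
Let $J$ be the $q\times q$ all-ones matrix. If two vertices of a hyperedge have colours $i$ and $j$, then the number of proper extensions to its other vertices is the $(i,j)$ entry of $B:=q^{K-2}J-\Id$. This matrix has eigenvalue $\Lambda$ on $\ones$ and eigenvalue $-1$ on $W$. The expectation in part (a) is therefore
\[
\ip{p_x}{B^\ell p_y}=\frac{\Lambda^\ell}q+(-1)^\ell\ip xy=\frac{\Lambda^\ell}q\big(1+\theta_\ell\ip xy\big).
\]

For part (b), the uniform limits in question form a closed convex cone $\mathcal C$. The numbers $\theta_\ell$ alternate in sign and tend to $0$, and $g_\ell(t)=\theta_\ell t-\theta_\ell^2t^2/2+O(|\theta_\ell|^3)$ uniformly on $[-1,1]$. Taking limits of $g_\ell/|\theta_\ell|$ along even and along odd $\ell$ shows that $t$ and $-t$ lie in $\mathcal C$. Hence so does $2(g_\ell(t)-\theta_\ell t)/\theta_\ell^2$, and so does its limit $-t^2$.
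\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut}}

Reductions from \MaxCut{} to optimisation over vectors are known when the vectors range over a whole sphere; see for example \cite{Pid25}. Our set $P$ is unknown, and we rely instead on a trace inequality familiar from the orthogonal Procrustes problem.

\begin{proof}
For an orthogonal map $O$ of $W$, let $X^O:=(O\pi z)_{\pi\in S_q}$. Two tuples in $W$ with the same Gram matrix differ by an orthogonal map. So every member of $\mathcal F:=\{X\in P^{S_q}:D(X)=0\}$ has the form $X^O$. Since $P$ is $S_q$-invariant, $\mathcal F$ contains $X^{\Id}$ and $X^\tau$.

The matrix $\sum_\pi(\pi z)(\pi z)^\top$ commutes with all permutation matrices, so it is a linear combination of $\Id$ and $J$, and it acts on $W$ as a scalar. It annihilates $\ones$ and has trace $q!\,\|z\|^2$, so this scalar is $\kappa$. With traces and determinants taken on $W$, it follows that
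\[
R(X^{O_1},X^{O_2})=\frac1{2\kappa}\sum_{\pi\in S_q}\ip{\pi z}{O_1^{-1}O_2\tau\,\pi z}-\frac{q-3}2
=\frac{\tr(O_1^{-1}O_2\tau)-(q-3)}2.
\]
As $\dim W=q-1$, an orthogonal map of $W$ has trace at most $q-1$. If its determinant is $-1$, then it has $-1$ as an eigenvalue, and its trace is at most $q-3$. The map $\tau$ is a reflection, with determinant $-1$ and trace $q-3$. Therefore
\begin{equation}\label{eq:orientation}
R(X^{O_1},X^{O_2})\le
\begin{cases}
1&\text{if }\det O_1\ne\det O_2,\\
0&\text{if }\det O_1=\det O_2,
\end{cases}
\end{equation}
with equality whenever $O_1,O_2\in\{\Id,\tau\}$. Assigning $X^{\Id}$ and $X^\tau$ to the two sides of a maximum cut gives $\Phi=\Opt(G)$, which is the second claim of the lemma. Furthermore, if every $X_v$ lies in $\mathcal F$, then the signs of the determinants define a cut of $G$, and \eqref{eq:orientation} gives $\sum_{\{u,v\}\in E}R(X_u,X_v)\le\Opt(G)$.

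For general $X_v$, let $C$ be a Lipschitz constant of $R$ in each argument on $P^{S_q}$. Choose $L>0$ such that
\[
3C\operatorname{dist}(X,\mathcal F)\le\eps+L\,D(X)\qquad\text{for all }X\in P^{S_q}.
\]
This is possible because the left-hand side is bounded, and $D$ is bounded away from $0$ on the compact set where the left-hand side is at least $\eps$. Now move each $X_v$ to a nearest point of $\mathcal F$. As $G$ is cubic, the sum of the rewards changes by at most $\sum_v3C\operatorname{dist}(X_v,\mathcal F)\le\eps n+L\sum_vD(X_v)$, and afterwards it is at most $\Opt(G)$. Hence $\Phi\le\Opt(G)+\eps n$.
\end{proof}

\end{document}
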